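\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[hmarginratio=1:1, totalheight=22 true cm, totalwidth=16 true cm]{geometry}

\title{Steady fields and a short proof of Babbitt's decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\s}{\sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\core}{\operatorname{Core}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\pis}{\pi_0^\sigma}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We give a short proof of Babbitt's decomposition theorem over an arbitrary difference field, in the form due to Toma\v{s}i\'{c} and Wibmer. The decomposition is given by an explicit formula, and a count of degrees shows that its steps are benign. The proof uses only finite Galois theory.
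\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Babbitt's decomposition}

Let $L|K$ be a finitely $\s$-generated extension of difference fields that is Galois as a field extension. Babbitt \cite[Theorem 2.3]{Bab} showed that if $K$ is inversive, then up to inversive closure $L$ is built from the core of $L|K$ by finitely many benign extensions. Toma\v{s}i\'{c} and Wibmer \cite[Theorem 2.9]{TW} removed the hypothesis on $K$. In their theorem there is a chain
$$K\subset L_0\subset L_1\subset\cdots\subset L_n\subset L$$
in which $L_0$ is the strong core $\pis(L|K)$, each $L_j|L_{j-1}$ is benign, and $L|L_n$ is $\s$-radicial.

Their proof, like Babbitt's, is an induction on the limit degree. One case is handled by an analysis of minimal generators. In the other, two towers are spliced together, and a $\s$-radicial extension has to be moved past a tower of benign ones. The argument needs several structural results on the strong core, and the theorem that intermediate $\s$-fields of $L|K$ are finitely $\s$-generated. Wibmer \cite[Section 7]{Wib} later gave a second proof, by way of a structure theorem for expansive endomorphisms of profinite groups that is also proved by induction on the limit degree. That approach yields in addition a Jordan--H\"{o}lder type uniqueness statement, which we do not address.

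\subsection*{An explicit tower}

We show that the whole chain can be written down at once. There is a finite Galois extension $A$ of $K$ inside $L$ such that, for large $n$, the fields
$$L_j=K\big\langle\, a\in A \ \big|\ \s(a),\ldots,\s^{n-j}(a)\in A\,\big\rangle,\qquad j=0,\ldots,n,$$
form a decomposition as above. All we ask of $A$ is that $K\gen{A}=K\s^r(L)$ for some $r$ and that two non-increasing sequences of degrees have settled down. We call a field with the latter property \emph{steady}. The main point is Proposition \ref{prop: key}: if $A$ is steady, then so is
$$A^\flat=\{a\in A\mid \s(a)\in A\},$$
and $K\gen{A}$ is benign over $K\gen{A^\flat}$. Iterating $A\mapsto A^\flat$ gives the theorem. There is no case distinction and no splicing, and none of the auxiliary results mentioned above is needed.

The conclusion is also somewhat stronger. Every $L_j$ is Galois over $K$, and $L_n=L$ if $L|K$ is $\s$-separable, for instance if $K$ is inversive.

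\subsection*{Related work}

Steadiness is a variant of the classical notion of a standard generator \cite[Def. 5.4.5]{Lev}. The field $A\cap K\s(A)$, which for steady $A$ equals $K\s(A^\flat)$, already occurs in the proof in \cite{TW}, whose strategy goes back to Babbitt. There it is formed from a minimal generator, under an extra hypothesis on $L|K$, and is shown to be trivial.

The idea of iterating this step comes from symbolic dynamics. Kitchens \cite{Kit} proved that a group shift is topologically conjugate to the product of a full shift and a finite system, by repeatedly shrinking the alphabet using the subgroups of symbols that can follow or precede the identity. For steady $A$, the Galois group of $K\gen{A}|K$ is a one-sided group shift on the alphabet $\Gal(A|K)$ (cf. \cite{Wib}), and $\Gal(A|A^\flat)$ is the subgroup of symbols that can follow the identity. Thus $A\mapsto A^\flat$ is a field-theoretic form of Kitchens' reduction. Normal series with full shifts as factors were also constructed, for expansive automorphisms, by Willis \cite[Section 6]{Wil}. Our contribution is to verify the reduction for fields by a single degree count, over a base that need not be inversive, and to observe that it stops exactly at the strong core. No result from dynamics is used.

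\subsection*{Structure of the paper}

Section \ref{sec: steady} fixes the notation and introduces steady fields. Section \ref{sec: babbitt} contains the degree count and the proof of the decomposition theorem (Theorem \ref{theo: Babbitt}). In Section \ref{sec: applications} we derive a sharper form of Babbitt's original statement and work out an example.

\section{Steady fields}\label{sec: steady}

A \emph{$\s$-field} is a field with an endomorphism $\s$, and it is \emph{inversive} if $\s$ is surjective. We write $K\gen{F}$ for the $\s$-field generated over a $\s$-field $K$ by a set $F$. An extension $L|M$ of $\s$-fields is \emph{$\s$-radicial} if every element of $L$ is sent into $M$ by some power of $\s$. Our $\N$ contains $0$.

\medskip

\emph{Throughout, $L|K$ is a finitely $\s$-generated extension of $\s$-fields that is Galois as a field extension. Intermediate fields of $L|K$ are not assumed to be stable under $\s$.}

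\medskip

For an intermediate field $A$ and $i,m\in\N$ we put
$$A^{(i)}=K\s^i(A),\qquad A[m]=A^{(0)}A^{(1)}\cdots A^{(m)},\qquad A[-1]=K.$$
So $K\gen{A}$ is the union of the $A[m]$. If $A$ is the splitting field over $K$ of a separable polynomial, then $A^{(i)}$ is the splitting field of the separable polynomial obtained by applying $\s^i$ to the coefficients. Hence $A^{(i)}$ and $A[m]$ are finite Galois over $K$ whenever $A$ is.

\subsection{Two facts from field theory}

\begin{fact}\label{fact: degree}
Let $E\subset F$ and $N$ be subfields of $L$ with $[F:E]$ finite, and let $i\in\N$. If $\s^i(E)\subset N$, then $[N\s^i(F):N]\leq[F:E]$.
\end{fact}

Indeed, the image under $\s^i$ of an $E$-basis of $F$ spans $N\s^i(F)$ over $N$. For example, if $A|K$ is finite, the sequences
\begin{equation}\label{eq: sequences}
\big([A^{(i)}:K]\big)_{i\in\N}\qquad\text{and}\qquad\big([A[m+1]:A[m]]\big)_{m\in\N}
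\end{equation}
are non-increasing. For the second one, note that $A[m+2]=A[m+1]\,\s(A[m+1])$ and $\s(A[m])\subset A[m+1]$.

\begin{fact}\label{fact: Galois}
Let $F|E$ be finite Galois and let $N$ be an extension of $E$, all inside $L$. Then $NF|N$ is Galois, and restriction is an isomorphism $\Gal(NF|N)\to\Gal(F|F\cap N)$. In particular $[NF:N]=[F:F\cap N]$.

If $[NF:N]=[F:E]$, then $X\mapsto NX$ is a bijection from the intermediate fields of $F|E$ to those of $NF|N$, with inverse $Y\mapsto Y\cap F$. This bijection and its inverse preserve degrees and normality.
\end{fact}

The first part is \cite[Chapter VI, Theorem 1.12]{Lang}. The second follows from it by the Galois correspondence, as the two Galois groups are then identified.

\subsection{The strong core}

Following \cite{TW}, a $K$-$\s$-subalgebra $R$ of $L$ is \emph{$\s$-separable} if $\s\otimes\s$ is injective on $R\otimes_KK'$ for every $\s$-field extension $K'|K$. It is \emph{strongly $\s$-\'{e}tale} if it is moreover an \'{e}tale $K$-algebra. The \emph{strong core} $\pis(L|K)$ is the union of the strongly $\s$-\'{e}tale $K$-$\s$-subalgebras of $L$.

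As noted in \cite[Prop. 1.2]{TW}, $\s$-separability just says that $\s$ preserves $K$-linear independence in $R$. To see this, let $f_1,\ldots,f_t\in R$ be independent. If the $\s(f_i)$ are independent, then $\s\otimes\s$ kills $\sum f_i\otimes\mu_i$ only when all $\mu_i$ vanish. If instead $\sum\lambda_i\s(f_i)=0$ is a non-trivial relation, it kills $\sum f_i\otimes\s^{-1}(\lambda_i)\neq 0$, with $K'$ the inversive closure of $K$.

Since $L|K$ is separable, the \'{e}tale subalgebras of $L$ are the intermediate fields that are finite over $K$. Therefore
\begin{equation}\label{eq: strong core}
\pis(L|K)\text{ is the union of all intermediate fields $R$ with $[R:K]<\infty$ and $R^{(1)}=R$.}
\end{equation}

\subsection{Steady fields and their existence}

\begin{defi}\label{defi: steady}
An intermediate field $A$ of $L|K$ is \emph{steady} if $A|K$ is finite Galois and
\begin{enumerate}
\item[(a)] $[A^{(1)}:K]=[A:K]$,
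\item[(b)] the degree $d=[A[m+1]:A[m]]$ is the same for all $m\in\N$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lemma: existence}
There exist $r\in\N$ and a steady field $A$ with $K\gen{A}=K\s^r(L)$. If $L|K$ is $\s$-separable, one can take $r=0$.
\end{lemma}
\begin{proof}
Choose a finite Galois extension $F|K$ with $K\gen{F}=L$. The sequences (\ref{eq: sequences}) for $F$ are eventually constant. After replacing $F$ by $F[s]$ for large $s$, we may thus assume that $F$ satisfies (b), with common value $d$. Choose $r$ such that $A=F^{(r)}$ satisfies (a). If $L|K$ is $\s$-separable, $r=0$ will do. Clearly $K\gen{A}=K\s^r(L)$. Applying Fact \ref{fact: degree} first with $i=0$ and then with $i=r$ gives
$$d=[F[r+m+1]:F[r+m]]\leq[A[m+1]:A[m]]\leq[F[m+1]:F[m]]=d$$
for all $m\in\N$. So $A$ satisfies (b).
\end{proof}

\begin{lemma}\label{lemma: finite subfields}
If $A$ is steady, then every intermediate $\s$-field $R$ of $K\gen{A}|K$ that is finite over $K$ lies in $A$.
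\end{lemma}
\begin{proof}
As $R$ lies in some $A[m]$, it is enough to show that $R\subset A[m+1]$ implies $R\subset A[m]$ for $m\in\N$. If $R\subset A[m+1]$, then $\s(RA[m])\subset A[m+1]$, and Fact \ref{fact: degree} gives
$$d=[A[m+2]:A[m+1]]\leq[A[m+1]:RA[m]]\leq[A[m+1]:A[m]]=d.$$
Hence $RA[m]=A[m]$.
\end{proof}

\section{Babbitt's decomposition}\label{sec: babbitt}

Let $M$ be a $\s$-field and $C|M$ a finite extension inside a $\s$-field extension of $M$. The \emph{limit degree} $\ld(M\gen{C}|M)$ is the eventual value of the degrees
$$[C\s(C)\cdots\s^i(C):C\s(C)\cdots\s^{i-1}(C)].$$
It depends only on the extension $M\gen{C}|M$ (see \cite[Section 4.3]{Lev}). An extension of $\s$-fields is \emph{benign} if it has the form $M\gen{C}|M$ with $C|M$ finite Galois and $\ld(M\gen{C}|M)=[C:M]$.

\begin{prop}\label{prop: key}
Let $A$ be steady and let $A^\flat=\{a\in A\mid\s(a)\in A\}$. Then $A^\flat$ is steady and $K\gen{A}$ is benign over $K\gen{A^\flat}$.
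\end{prop}
\begin{proof}
Write $B=A^\flat$ and let $d$ be as in (b).

\medskip

Step 1: The field $B$. The extension $\s(A)|\s(K)$ is isomorphic to $A|K$, and by (a) its degree equals $[K\s(A):K]$. By Fact \ref{fact: Galois}, the map $X\mapsto X^{(1)}$ is therefore a bijection from the intermediate fields of $A|K$ to those of $A^{(1)}|K$. It respects degrees and normality in both directions, and its inverse is $Y\mapsto\{a\in A\mid\s(a)\in Y\}$. So $B$ corresponds to $A\cap A^{(1)}$, which is Galois over $K$. Consequently $B$ is Galois over $K$ and satisfies (a), and
$$[A:B]=[A^{(1)}:A\cap A^{(1)}]=[AA^{(1)}:A]=d.$$

\medskip

Step 2: The degree count. By the definition of $B$ we have $B\subset B[1]\subset A$. Put
$$f=[B[1]:B]\qquad\text{and}\qquad e=[A:B[1]],$$
so that $ef=d$. Fix $m\in\N$ and set $N=B[m+1]$. This field is generated over $K$ by the $\s^i(B[1])$ with $0\leq i\leq m$, so $N\subset A[m]$. Consider the tower
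$$B=B[0]\subset B[1]\subset\cdots\subset B[m+1]=N\subset NA[0]\subset\cdots\subset NA[m]=A[m].$$
For $0\leq i\leq m$, Fact \ref{fact: degree} bounds its steps as follows.
\begin{itemize}
\item The step $B[i]\subset B[i+1]$ adjoins $\s^i(B[1])$ to a field containing $\s^i(B)$, so its degree is at most $f$.
\item The step $NA[i-1]\subset NA[i]$ adjoins $\s^i(A)$ to a field containing $\s^i(B[1])$, so its degree is at most $e$.
\end{itemize}
But the total degree is $[A[m]:A]\cdot[A:B]=d^{m+1}=f^{m+1}e^{m+1}$. Hence all these bounds are attained: whenever $0\leq i\leq m$,
\begin{equation}\label{eq: count}
[B[i+1]:B[i]]=f\qquad\text{and}\qquad\big[B[m+1]A[i]:B[m+1]A[i-1]\big]=e.
\end{equation}
The first equality shows that $B$ satisfies (b). So $B$ is steady.

\medskip

Step 3: Letting $m$ grow. Put $M=K\gen{B}$ and fix $i\in\N$. The minimal polynomial over $MA[i-1]$ of a primitive element of $A^{(i)}|K$ has its coefficients in $B[m+1]A[i-1]$ for some $m\geq i$. So the second equality in (\ref{eq: count}) gives
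$$[MA[i]:MA[i-1]]=e.$$
Let $C=MA$. Then $C|M$ is Galois, $M\gen{C}=K\gen{A}$, and $C\s(C)\cdots\s^i(C)=MA[i]$. The last display says that $[C:M]=e$ (take $i=0$) and that $\ld(K\gen{A}|M)=e$. Thus $K\gen{A}|M$ is benign.
\end{proof}

\begin{rem}
If one grants that the limit degree is multiplicative in towers \cite[Theorem 4.3.4]{Lev}, then Steps 2 and 3 reduce to the line
$$d=\ld(K\gen{A}|M)\cdot\ld(M|K)\leq[MA:M]\cdot[B[1]:B]\leq ef=d.$$
\end{rem}

The decomposition theorem of \cite{TW} now follows.

\begin{theo}\label{theo: Babbitt}
Let $L|K$ be a finitely $\s$-generated extension of $\s$-fields that is Galois as a field extension. Then there are intermediate $\s$-fields
$$K\subset L_0\subset L_1\subset\cdots\subset L_n\subset L$$
such that $L_0=\pis(L|K)$, the extension $L_j|L_{j-1}$ is benign for $j=1,\ldots,n$, and $L|L_n$ is $\s$-radicial.

Moreover, they can be chosen so that every $L_j$ is Galois over $K$ and $L_n=K\s^r(L)$ for some $r\in\N$, with $r=0$ if $L|K$ is $\s$-separable.
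\end{theo}
\begin{proof}
Take $A$ and $r$ as in Lemma \ref{lemma: existence}. Since $[A:K]$ is finite, the chain $A\supset A^\flat\supset A^{\flat\flat}\supset\cdots$ becomes constant, say after $n$ steps. Number its terms in increasing order:
$$A_0\subset A_1\subset\cdots\subset A_n=A,\qquad A_{j-1}=A_j^\flat,\qquad A_0^\flat=A_0.$$
Put $L_j=K\gen{A_j}$. By Proposition \ref{prop: key}, every $A_j$ is steady and every $L_j|L_{j-1}$ is benign. Each $L_j$ is Galois over $K$ because $A_j$ is, and $L$ is $\s$-radicial over $L_n=K\s^r(L)$.

It remains to identify $L_0$, using (\ref{eq: strong core}). The equality $A_0^\flat=A_0$ means that $A_0$ is stable under $\s$. So $L_0=A_0$, and $A_0^{(1)}=A_0$ by (a). Hence $L_0\subset\pis(L|K)$. Conversely, let $R$ be an intermediate field, finite over $K$, with $R^{(1)}=R$. Then $R=R^{(r)}\subset K\s^r(L)=K\gen{A}$, and so $R\subset A$ by Lemma \ref{lemma: finite subfields}. A $\s$-stable subfield of $A_j$ lies in $A_j^\flat$, so $R\subset A_0$. Therefore $L_0=\pis(L|K)$.
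\end{proof}

\begin{rem}
The proof gives $A_j=\{a\in A\mid\s(a),\ldots,\s^{n-j}(a)\in A\}$, which is the formula in the introduction. It also shows that $\pis(L|K)$ is a finite Galois extension of $K$, rather than using this as an input.
\end{rem}

\section{Applications}\label{sec: applications}

\subsection{The inversive case}

For our Galois extension $L|K$, the core $\core(L|K)$ is the union of the intermediate $\s$-fields that are finite over $K$. Babbitt's original statement \cite[Theorem 2.3]{Bab} asserts only that $L_n$ and $L$ have the same inversive closure. In fact the two fields can be taken equal.

\begin{cor}
Assume that $L|K$ is $\s$-separable, which is automatic if $K$ is inversive. Then there is a chain of $\s$-fields
$$\core(L|K)=L_0\subset L_1\subset\cdots\subset L_n=L,$$
all Galois over $K$, in which every step is benign.
\end{cor}
\begin{proof}
If $K$ is inversive, a relation $\sum\lambda_i\s(f_i)=0$ over $K$ yields $\sum\s^{-1}(\lambda_i)f_i=0$, so $L|K$ is $\s$-separable. If $L|K$ is $\s$-separable, then $R^{(1)}=R$ for every intermediate $\s$-field $R$ that is finite over $K$. Hence $\core(L|K)=\pis(L|K)$ by (\ref{eq: strong core}), and Theorem \ref{theo: Babbitt} applies with $r=0$.
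\end{proof}

\subsection{Computing a decomposition}

Once a steady field $A$ is known, the rest of the construction takes place among the subfields of $A$.

\begin{ex}
Let $\s$ act on the rational function field $\C(u_0,u_1,\ldots)$ by fixing $\C$ and sending $u_i$ to $u_{i+1}$. Put $K=\C(u_0^4,u_1^4,\ldots)$ and $L=K\gen{u_0^2,u_1}$. The field $A=K(u_0^2,u_1)$ is Galois of degree $8$ over $K$, as is $A^{(1)}=K(u_1^2,u_2)$, and $A[m]=K(u_0^2,u_1,\ldots,u_{m+1})$. So $A$ is steady with $d=4$. The subfield $A^\flat$ has index $4$ in $A$ and contains $u_0^2$. Hence $A^\flat=K(u_0^2)$, and then $A^{\flat\flat}=K$. We obtain $\pis(L|K)=K$ and the decomposition
$$K\subset K\gen{u_0^2}\subset L$$
into two benign extensions of limit degree $2$.
\end{ex}

\end{document}
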